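\documentclass[aps,pra,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bv}{\mathbf v}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\rRe}{\operatorname{Re}}
\newcommand{\rIm}{\operatorname{Im}}

\begin{document}

\title{Spin Waves in Quantum Gases --- The Quality Factor beyond the
First Chapman--Enskog Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quality factor of spin waves generated by the Identical Spin Rotation
Effect (ISRE) is usually computed in the first Chapman--Enskog
approximation. Here its low-temperature behaviour is derived from the
linearized kinetic equation without truncation. For van der Waals
interactions we obtain every relative correction larger than $T^2$ and
prove the error estimate. Each of these corrections differs from that of
the first approximation. Near a zero of the scattering length the first
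approximation fails at leading order: it predicts a diverging quality
factor, whereas on one side of the zero the true one tends to a finite
universal function. We also show that electron spin waves in
nuclear-polarized hydrogen do not depend on the singlet scattering length,
which changes their published low-temperature limit by a factor of about
two.
\end{abstract}
\maketitle

\section{Introduction}

A gas can carry spin waves long before it becomes degenerate. When two
identical atoms collide, exchange turns their spins about the total spin,
and over many collisions these rotations convert spin diffusion into wave
motion. This is the Identical Spin Rotation Effect (ISRE) of Bashkin
\cite{Bashkin} and of Lhuillier and Lalo\"e \cite{LL}. The waves have been
seen in the nuclear spins of atomic hydrogen \cite{Johnson} and $^3$He
\cite{Nacher}, and in the electron spins of hydrogen \cite{Vainio}.

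Their quality factor $\cQ$ is the ratio of frequency to decay rate. The
theory of Lhuillier and Lalo\"e gives $\cQ=|\mu S|$, with $S$ the
polarization and $\mu$ a ratio of collision integrals. Miyake, Mullin and
Stamp \cite{Miyake} found that $\mu\simeq-(3\sqrt2/16)\Lambda/a_0$ at low
temperature, where $\Lambda$ is the thermal wavelength and $a_0$ the
scattering length. Lehtonen \emph{et al.}\ \cite{Lehtonen} added a
correction of relative order $T$. They also extracted a limit for electron
spin waves from the theory of Bouchaud and Lhuillier \cite{BL}. Two puzzles
resulted. The correction worsened the agreement with numerically evaluated
collision integrals, and electron and nuclear spin waves had different
limits.

These results rest on the first Chapman--Enskog approximation, in which the
perturbation that carries the spin current is linear in the velocity. The
same trial function is used for degenerate and strongly interacting Fermi
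gases \cite{Jeon,Enss}, although Golosov and Ruckenstein \cite{Golosov}
went beyond it for the degenerate $s$-wave gas. In ordinary diffusion it
costs only a few per cent \cite{CC}. Spin rotation is more delicate. Its
rate depends on the velocity of the atom, and when the quality factor is
large, collisions are too slow to average this dependence away.

In this paper the approximation is removed. Section~\ref{sec:isr} writes
the collision operator in a form that retains all partial waves.
Section~\ref{sec:asym} derives the exact low-temperature expansion,
Eq.~\eqref{main}, applies it to electron spin waves, and gives the limit
near a zero of $a_0$, Eq.~\eqref{Qres}. Section~\ref{sec:comp} compares the
results with earlier formulae and resolves both puzzles. The error
estimates and the longer calculations are in the appendices.

\section{The ISR Equation without Truncation}\label{sec:isr}

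Consider a dilute, non-degenerate gas of spin-$\frac12$ atoms. We use
\begin{center}
\begin{tabular}{r@{\;=\;}l}
$m,\ n$ & atomic mass and number density\\
$\varepsilon$ & $+1$ for bosons, $-1$ for fermions\\
$S$ & $p_\uparrow-p_\downarrow\neq0$, the polarization, and $s=\varepsilon S$\\
$\Lambda$ & $(2\pi\hbar^2/mk_BT)^{1/2}$, and $\kappa=\sqrt\pi/\Lambda$\\
$\bv$ & velocity in units of $v_T=(k_BT/m)^{1/2}$\\
$\mathbf x$ & $(\bv_1-\bv_2)/\sqrt2$, so that the relative wave number is $k=\kappa x$.
\end{tabular}
\end{center}
In equilibrium $\bv$ and $\mathbf x$ are standard Gaussian vectors. The
Maxwellian average is written $\av\cdot$, and $\av\cdot_2$ is the average
over $\bv_2$ alone. We use the bilinear product
$(\psi,\phi)=\av{\psi\phi}$ and the norm $\|\phi\|^2=\av{|\phi|^2}$.

Split the scattering amplitude $f(k,\theta)$ into its even and odd partial
waves, $f=f_e+f_o$. Let $f_{\rm T}$ be the part acting on the spin triplet,
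which is $f_e$ for bosons and $f_o$ for fermions, and let $f_{\rm S}$ be
the other part. The collision term of Ref.~\cite{LL} can be written in the
Waldmann--Snider form \cite{Snider}
\begin{equation}\label{WS}
\dot\rho_1=\int d^3v_2\,\frac{2\hbar k}{m}\operatorname{Tr}_2
\Big\{\frac{2\pi i}{k}\big[F(0)\rho_1\rho_2-\rho_1\rho_2F^\dagger(0)\big]
+\frac12\int d\Omega\,F\rho_1'\rho_2'F^\dagger\Big\}.
\end{equation}
Here $F=2f_{\rm T}$ on the triplet states $|T_0\rangle,|T_\pm\rangle$, and
$F=2f_{\rm S}$ on the singlet
$|0\rangle=(|{\downarrow\uparrow}\rangle-|{\uparrow\downarrow}\rangle)/\sqrt2$.

Add a small coherence $\phi(\bv)|{\downarrow}\rangle\langle{\uparrow}|$ to
the equilibrium spin state, and put
$\phi_\pm=[\phi(\bv_1)\pm\phi(\bv_2)]/2$. Apart from the Maxwellian
factors, $\rho_1\rho_2$ changes by
\begin{equation*}
\sqrt2\,\phi_+\big(p_\uparrow|T_0\rangle\langle T_+|
+p_\downarrow|T_-\rangle\langle T_0|\big)
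+\sqrt2\,\phi_-\big(p_\uparrow|0\rangle\langle T_+|
-p_\downarrow|T_-\rangle\langle0|\big).
\end{equation*}
The part even in $\mathbf x$ is therefore scattered with $|f_{\rm T}|^2$.
The odd part is scattered with
$p_\uparrow f_{\rm S}f_{\rm T}^*+p_\downarrow f_{\rm T}f_{\rm S}^*$. Both
operations are diagonal in the spherical harmonics of $\mathbf x$. Let
$\Pi_L$ project on the harmonics of degree $L$, at fixed $x$ and
$\bv_1+\bv_2$. Taking the trace in Eq.~\eqref{WS} gives, in the Larmor
frame,
\begin{gather}
\partial_t\phi+v_T\bv\cdot\nabla\phi=-\frac{4\pi\hbar n}{m}\,C\phi,
\qquad C=A+isB,\nonumber\\
(C\phi)(\bv_1)=\Big\langle\sum_L\big[h_L'(k)+is\,h_L''(k)\big]
\Pi_L\phi(\bv_1)\Big\rangle_2 .\label{C}
\end{gather}
By the optical theorem the multipliers are
\begin{align}
h_L'&=\frac{k}{2\pi}\int|f|^2(1-P_L)\,d\Omega, &
h_L''&=2\rRe f(k,\pi)+\frac k\pi\int\rIm(f_ef_o^*)P_L\,d\Omega
&&(L\text{ odd}),\nonumber\\
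h_L'&=\frac k\pi\int|f_{\rm T}|^2(1-P_L)\,d\Omega, &
h_L''&=0 &&(L\text{ even}),\label{h}
\end{align}
where $P_L=P_L(\cos\theta)$. The relaxation operator $A\ge0$ and the
rotation operator $B$ are real and symmetric. They annihilate constants,
and they preserve the class of functions $v_z\times$(function of $v$), to
which we restrict them.

At long wavelengths Eq.~\eqref{C} reduces to the ISR equation
$\partial_tS_+=D\nabla^2S_+$, with
\begin{equation}\label{D}
D=\frac{k_BT}{4\pi\hbar n\,\Gamma},\qquad
\frac1\Gamma=(v_z,C^{-1}v_z).
\end{equation}
Writing $D=D_0/(1+i\varepsilon\mu S)$ defines the exact quantities
\begin{equation}\label{mu}
\mu=\frac{\rIm\Gamma}{s\rRe\Gamma},\qquad
\cQ=\frac{|\rIm D|}{\rRe D}=|\mu S|.
\end{equation}
The first Chapman--Enskog approximation replaces $\Gamma$ by
$(v_z,Cv_z)$. It involves only
\begin{equation}\label{h1}
h_1'=\frac2k\sum_l(l+1)\sin^2(\delta_l-\delta_{l+1}),\qquad
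h_1''=\frac1k\sum_l(-1)^l(l+1)\sin2(\delta_l-\delta_{l+1}).
\end{equation}
In the notation of Ref.~\cite{Lehtonen} these equal
$kQ^1_{[\sigma]}/2\pi$ and
$k(\tau^{\rm ex}_{\rm fwd}+Q^1_{[\tau^{\rm ex}]})/2\pi$. The ratio
$(v_z,Bv_z)/(v_z,Av_z)$ is thus the familiar $\mu$.

\subsection{Assumptions on the Interaction}

Let the potential behave as $-C_6/r^6+\cO(r^{-8})$, and put
$\ell^4=mC_6/\hbar^2$. We take as input the threshold law for such
potentials \cite{HS,Gao98,Gao09}. Modulo $\pi$,
\begin{align}
\tan\delta_0&=-a_0k-\tfrac12a_0^2r_ek^3+b_0\ell^4k^4
+\tfrac4{15}a_0\ell^4k^5\ln(k\ell)+\cO(k^5),\nonumber\\
\delta_1&=-a_1^3k^3+b_1\ell^4k^4+\cO(k^5),\qquad
\delta_l=b_l\ell^4k^4+\cO(k^5)\quad(l\ge2),\label{thr}\\
b_l&=\frac{3\pi}{(2l+5)(2l+3)(2l+1)(2l-1)(2l-3)}.\nonumber
\end{align}
The remainders are taken to be summable with weight $2l+1$. Here $r_e$ is
the effective range and $a_1^3$ the $p$-wave scattering volume. The $b_l$
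come from the non-analytic part of the Born amplitude:
$\sum_l(2l+1)b_lP_l=(\pi/6)\sin^3(\theta/2)$.

Very fast atoms must also be controlled. For every $k_0>0$ we assume
\begin{equation}\label{high}
|f(k,\theta)|\le{\rm const}\cdot k,\qquad
Q^2_{[\sigma]}(k)\equiv\int|f|^2\sin^2\theta\,d\Omega\ge{\rm const}>0
\qquad(k\ge k_0).
\end{equation}
This is the behaviour of a potential with a hard core of any radius. The
constants do not appear in the results.

\section{The Asymptotic Expansions}\label{sec:asym}

We first let $T\to0$ at fixed $a_0\ne0$ and $S$. Inserting Eq.~\eqref{thr}
into Eqs.~\eqref{h} and \eqref{h1} gives
\begin{align}
h_1'&=2a_0^2k\big[1+\alpha_2k^2+\alpha_3k^3+\alpha_4k^4\ln(k\ell)
+\cO(k^4)\big],\nonumber\\
h_1''&=-2a_0\big[1+\gamma_2k^2+\gamma_3k^3+\gamma_4k^4\ln(k\ell)
+\cO(k^4)\big],\label{hexp}
\end{align}
with
\begin{align*}
\alpha_2&=-a_0^2+a_0r_e-\frac{2a_1^3}{a_0}, &
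\alpha_3&=-\frac{4\pi\ell^4}{21a_0}, & \alpha_4&=-\frac{8\ell^4}{15},\\
\gamma_2&=-a_0^2+\frac{a_0r_e}2-\frac{3a_1^3}{a_0}, &
\gamma_3&=-\frac{\pi\ell^4}{6a_0}, & \gamma_4&=-\frac{4\ell^4}{15}.
\end{align*}
For $h_1'$ only the $l=0$ term of Eq.~\eqref{h1} contributes. For $h_1''$
the integral in Eq.~\eqref{h} is $\cO(k^4)$ and only $2\rRe f(k,\pi)$
contributes.

The other multipliers are needed to leading order. Uniformly in the angle,
$f=-a_0+ia_0^2k+\cO(k^2)$. Hence, uniformly in $L$,
\begin{align}
h_L'&=2a_0^2k+\cO(k^3),\qquad h_L''=-2a_0+\cO(k^2)&&(L\text{ odd}),\nonumber\\
h_L'&=2(1+\varepsilon)a_0^2k+\cO(k^3)&&(L\ge2\text{ even}).\label{hL}
\end{align}
Introduce the moments $M_p=\av{x^px_z^2}$, which satisfy $M_0=1$,
$M_1=8\sqrt2/(3\sqrt\pi)$ and $M_{p+2}=(p+5)M_p$. Put
\begin{equation*}
\lambda=M_1a_0\kappa=\frac{8\sqrt2}{3}\frac{a_0}\Lambda .
\end{equation*}
Equation~\eqref{hL} then says that $B=-a_0+\cO(\kappa^2)$ and
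$A=a_0\lambda\hat A+\cO(\kappa^3)$. The operator $\hat A$ has the
multipliers $2x/M_1$ for odd $L$ and $2(1+\varepsilon)x/M_1$ for even
$L\ge2$.

Rotation dominates, so we expand $C^{-1}$ about $(-isa_0)^{-1}$. Let $r_A$
and $r_B$ be the components of $Av_z$ and $Bv_z$ orthogonal to $v_z$.
Appendix~\ref{app:valid} proves that
\begin{align}
\rIm\Gamma&=s(v_z,Bv_z)-\frac{(r_A,r_A)}{sa_0}+\cO(\kappa^4),\nonumber\\
\rRe\Gamma&=(v_z,Av_z)+\frac{2(r_A,r_B)}{a_0}
-\frac{(r_A,Ar_A)}{s^2a_0^2}+\cO(\kappa^5).\label{Gam}
\end{align}
The first approximation keeps only the first term of each line. The term
$(r_A,r_B)$ is of the same order as the corrections which that
approximation does produce.

To evaluate Eq.~\eqref{Gam}, define
$w_p(\bv_1)=\sqrt2\av{x^px_z}_2/M_p$, so that $w_0=v_z$ and
$(v_z,w_p)=1$. A term $k^p$ in $h_1'$ or $h_1''$ contributes
$\kappa^pM_pw_p/2$ to $Av_z$ or $Bv_z$. In particular
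$r_A=a_0\lambda\chi+\cO(\kappa^3)$, where $\chi=w_1-v_z$.
Appendix~\ref{app:gauss} gives the overlaps $\Delta_p=(\chi,w_p)$,
\begin{equation}\label{Delta}
\Delta_1=\frac{3\pi}{32}+\frac{27\sqrt3}{64}-1,\quad
\Delta_2=\frac1{20},\quad
\Delta_3=\Delta_1+\frac\pi{64},\quad
\Delta_4=\frac{11}{112},
\end{equation}
and an explicit series for $\Theta_\varepsilon=(\chi,\hat A\chi)$. With
these,
\begin{align*}
-\frac{\rIm\Gamma}{sa_0}={}&1+5\gamma_2\kappa^2+\frac{\Delta_1\lambda^2}{S^2}
+6M_1\gamma_3\kappa^3+35\gamma_4\kappa^4\ln(\kappa\ell)+\cO(\kappa^4),\\
\frac{\rRe\Gamma}{a_0\lambda}={}&1+(6\alpha_2-10\Delta_2\gamma_2)\kappa^2
-\frac{\Theta_\varepsilon\lambda^2}{S^2}
+\Big(\frac{35\alpha_3}{M_1}-12M_1\Delta_3\gamma_3\Big)\kappa^3\\
&+(48\alpha_4-70\Delta_4\gamma_4)\kappa^4\ln(\kappa\ell)+\cO(\kappa^4).
\end{align*}
Their ratio is the main result:
\begin{multline}\label{main}
\mu=-\frac{3\sqrt2}{16}\frac\Lambda{a_0}\bigg\{1
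+\frac\pi{\Lambda^2}\Big(\frac{a_0^2}2-\frac{13a_0r_e}4
-\frac{9a_1^3}{2a_0}\Big)
+\frac{128K_\varepsilon}{9S^2}\frac{a_0^2}{\Lambda^2}\\
+\frac{\sqrt2\,\pi^2}{12}\big(8\pi+32-27\sqrt3\big)\frac{\ell^4}{a_0\Lambda^3}
+\frac{433\pi^2}{30}\frac{\ell^4}{\Lambda^4}\ln\frac\ell\Lambda
+\cO(\Lambda^{-4})\bigg\}.
\end{multline}
Here $K_\varepsilon=\Delta_1+\Theta_\varepsilon$, which is about $0.0707$
for bosons and $0.0511$ for fermions.

The leading term of Ref.~\cite{Miyake} is therefore exact. From relative
order $T$ onwards, $\mu$ depends on the polarization and on the statistics,
and the first approximation misses both effects.

\subsection{The $b$-$c$ Coherence in Nuclear-Polarized Hydrogen}
\label{sec:bc}

In a strong field the hydrogen states $b$ and $c$ have the same nuclear
spin and opposite electron spins. Suppose that only these two states are
populated, as in electron spin resonance on a doubly polarized gas. We work
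in the high-field limit and neglect dipolar forces.

The nuclear spin state of every pair is then symmetric, and the atoms are
bosons. An electronic triplet must therefore have even $l$, and it scatters
on the triplet potential ($u$). An electronic singlet must have odd $l$,
and it scatters on the singlet potential ($g$). The same selection rule
accounts for the absence of a clock shift in this gas \cite{Ahokas}.
Consequently Eq.~\eqref{WS} holds at every temperature, with
$\varepsilon=+1$, $S=(n_c-n_b)/n$ and
\begin{equation}\label{splice}
\delta_l=\delta_l^u\quad(l\text{ even}),\qquad
\delta_l=\delta_l^g\quad(l\text{ odd}).
\end{equation}

Our derivation used only a set of real phase shifts, and the two potentials
have the same $C_6$. Equation~\eqref{main} thus applies with the triplet
values of $a_0$ and $r_e$ and the singlet value of $a_1^3$. The singlet
$s$-wave does not enter at any order. Nuclear spin waves in the $b$ gas
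(the $a$-$b$ coherence) involve the triplet potential alone. At equal $|S|$
it follows that
\begin{equation}\label{bc}
\mu_{bc}\simeq-\frac{3\sqrt2}{16}\frac{\Lambda}{a_0^u},\qquad
\frac{\mu_{bc}}{\mu_{ab}}=1-\frac{9\pi}2\,
\frac{(a_1^g)^3-(a_1^u)^3}{a_0^u\Lambda^2}+\cO(\Lambda^{-4}).
\end{equation}

\subsection{The Quality Factor near a Zero of the Scattering Length}
\label{sec:zero}

Equation~\eqref{main} is not uniform as $a_0\to0$. Consider a family of
interactions in which $a_0$ passes through zero and Eqs.~\eqref{thr} and
\eqref{high} hold uniformly. The product $a_0^2r_e$ stays finite at such a
zero \cite{Gao09}. We assume that $a_1^3$ and
\begin{equation*}
V=\tfrac12a_0^2r_e-3a_1^3
\end{equation*}
have finite non-zero limits. Let $T\to0$ and $a_0\to0$ together, holding
fixed $S$ and
\begin{equation}
y=-\frac{a_0\Lambda^2}{\pi V}-\frac32 .
\end{equation}

Now $a_0=\cO(\kappa^2)$, and for all $x$
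\begin{equation}\label{fz}
f=-a_0-\kappa^2x^2\big(\tfrac12a_0^2r_e+3a_1^3\cos\theta\big)
+\cO\big(\kappa^3(1+x)^3\big).
\end{equation}
Thus $A=\cO(\kappa^5)$, while $B=B_0+\cO(\kappa^3)$ with
\begin{equation}\label{B0}
B_0\phi=-\big\langle(a_0+Vk^2)[\phi(\bv_1)-\phi(\bv_2)]\big\rangle_2
=-V\kappa^2\big[(\tfrac12v^2-y)\phi+v_z(v_z,\phi)\big].
\end{equation}
The first approximation gives
$\cQ\simeq|SV(\frac72-y)|\kappa^2/(v_z,Av_z)$. This diverges as
$\Lambda^3$ for every $y\ne\frac72$.

For $y<0$ the operator $B_0$ is definite. Appendix~\ref{app:valid} shows
that
\begin{equation}\label{Qdef}
\cQ=|S|\,\frac{|(v_z,\phi_0)|}{(\phi_0,A\phi_0)}\,[1+\cO(\kappa)],\qquad
\phi_0=B_0^{-1}v_z\propto\frac{v_z}{v^2/2-y}.
\end{equation}
This also grows as $\Lambda^3$, with the coefficient determined by
$\phi_0$ in place of $v_z$.

For $y>0$ the exchange frequency vanishes on the shell $v^2=2y$. Atoms on
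this shell precess in step with the wave and absorb it, however weak the
collisions are. Define
\begin{equation}\label{W}
W(y)=\Big\langle\frac{v_z^2}{v^2/2-y-i0}\Big\rangle
=\frac23+\frac43y-\frac83y^{3/2}\mathcal F(\sqrt y)
+\frac{4i\sqrt\pi}{3}\,y^{3/2}e^{-y},
\end{equation}
where $\mathcal F(z)=e^{-z^2}\int_0^ze^{t^2}dt$ is Dawson's integral.
Appendix~\ref{app:res} proves that
\begin{equation}\label{Qres}
\cQ\to\frac{\big|\rRe W+|W|^2\big|}{\rIm W},\qquad
\rRe D\to\frac{\hbar}{2\pi mn|SV|}\,\frac{\rIm W}{|1+W|^2}.
\end{equation}
The limiting quality factor is finite and depends only on $y$. It is
independent of the polarization, the statistics and the cross section. Its
values at $y=1$, $4$ and $9$ are about $1.9$, $0.36$ and $18$. The first
approximation overestimates it by an unbounded factor.

The mechanism resembles Landau damping. The Landau damping known for gases
with a constant exchange field \cite{Oktel,Ragan} comes from the Doppler
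shift, however, and vanishes faster than any power of the wave number. The
present damping is quadratic in the wave number, like the frequency, so it
limits $\cQ$ even at the longest wavelengths.

\section{Comparison of the Exact and Approximate Expressions for $\mu$}
\label{sec:comp}

Table~\ref{tab} lists the terms in the braces of Eq.~\eqref{main}. The
first approximation follows by setting $\Delta_p=\Theta_\varepsilon=0$.
The collision integrals of Ref.~\cite{Lehtonen} use $\delta_0=-ka_0$ and
omit the van der Waals terms. They correspond to the further substitutions
$r_e=2a_0/3$ and $\ell=0$.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lccc}
Term & Ref.~\cite{Lehtonen} & First approximation & Exact\\ \hline
$\pi a_0^2/\Lambda^2$ & $-4/3$ & $1$ & $1/2+128K_\varepsilon/(9\pi S^2)$\\
$\pi a_0r_e/\Lambda^2$ & --- & $-7/2$ & $-13/4$\\
$\pi a_1^3/(a_0\Lambda^2)$ & $-3$ & $-3$ & $-9/2$\\
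$\ell^4/(a_0\Lambda^3)$ & --- & $17.59$ & $12.06$\\
$\pi^2(\ell/\Lambda)^4\ln(\ell/\Lambda)$ & --- & $244/15$ & $433/30$
\end{tabular}
\end{ruledtabular}
\caption{Coefficients of the Relative Corrections to $\mu$}\label{tab}
\end{table}

For triplet hydrogen we take $a_0=0.71$\,\AA\ and $a_1=-2.70$\,\AA\ from
Ref.~\cite{Lehtonen}. The value $C_6=6.499$\,a.u.\ \cite{Yan} gives
$\ell=5.53$\,\AA. The single-channel formula \cite{Gao09}
\begin{equation*}
r_e\simeq\frac{2\bar a\ell^2}{3a_0^2}
\Big[1+\Big(1-\frac{a_0}{\bar a}\Big)^2\Big],\qquad \bar a=0.478\,\ell,
\end{equation*}
gives the estimate $r_e\approx164$\,\AA, very far from $2a_0/3$. With $T$
in kelvin and $|S|=1$,
\begin{equation}
\mu\approx-\frac{6.5}{\sqrt T}
\big[1-2.6\,T+3.0\,T^{3/2}+0.73\,T^2\ln T+\cO(T^2)\big].
\end{equation}
The linear coefficient is $-3.4$ in the first approximation, and $+0.9$
with the integrals of Ref.~\cite{Lehtonen}. The correction used there thus
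has the wrong sign for hydrogen, which explains why it made the agreement
worse. The terms above are already $26\%$ and $10\%$ at $0.1$\,K, so the
expansion should be used quantitatively only well below this temperature.

For the $b$-$c$ coherence with complete nuclear polarization, the formula
of Ref.~\cite{Lehtonen} reads
\begin{equation*}
\mu_1^*+\mu_2^*=\frac{3\sqrt2\,\Lambda\,(a_0^g-3a_0^u)}
{12(a_0^g)^2+40a_0^ga_0^u+76(a_0^u)^2}.
\end{equation*}
Its dependence on $a_0^g$ contradicts the selection rule \eqref{splice}.
For identical singlet and triplet potentials it also gives only a quarter
of the spin-$\frac12$ result. We have not traced where the discrepancy
arises. With $a_0^g=0.16$\,\AA\ it yields $-0.19\,\Lambda/$\AA, while
Eq.~\eqref{bc} yields $-0.37\,\Lambda/$\AA.

The singlet scattering volume is $-19.9$\,\AA$^3$ \cite{Lai}, close to the
triplet value $-19.7$\,\AA$^3$. The correction to $\mu_{bc}/\mu_{ab}$ in
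Eq.~\eqref{bc} is therefore only of order $10^{-2}\,T/$K. Electron and
nuclear spin waves have practically the same quality factor at low
temperature.

\section{Conclusions}

The low-temperature quality factor of ISRE spin waves has been obtained
from the full linearized kinetic equation. At fixed scattering length the
known leading term is exact, and Eq.~\eqref{main} gives all its relative
corrections larger than $T^2$. The same formula covers electron spin waves
in nuclear-polarized hydrogen. Near a zero of the scattering length, a
resonant shell of atoms can hold the quality factor at the finite value
\eqref{Qres}, which the first Chapman--Enskog approximation misses
entirely.

The results are exact within Eq.~\eqref{WS}, that is, to lowest order in
the density and for collisions invariant under spin rotations. The
long-wavelength limit is taken first. We have not treated the boundary case
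$y=0$, or hydrogen with all four hyperfine states populated.

\appendix

\section{Validity of the Expansions}\label{app:valid}

Throughout the appendices, constants are independent of temperature unless
stated otherwise.

\subsection{A Bound on $C^{-1}$}

Laplace's integral for $P_L$ gives $|P_L|\le1-\frac12\sin^2\theta$ for
$L\ge2$. Also $1-P_1\ge\frac12\sin^2\theta$. Hence
$h_L'\ge kQ^2_{[\sigma]}/4\pi$ for all odd $L$, and
\begin{equation*}
(\phi^*,A\phi)\ge\frac1{16\pi}
\big\langle kQ^2_{[\sigma]}\,|\phi(\bv_1)-\phi(\bv_2)|^2\big\rangle .
\end{equation*}
Let $\eta$ be the infimum of $kQ^2_{[\sigma]}$ over $k\ge\kappa$, that is,
over $x\ge1$.

Any ball of radius $\sqrt2$ has Maxwellian probability less than $3/7$. A
third atom therefore has $x\ge1$ relative to both atoms 1 and 2 with
probability at least $1/7$. Write $\phi_i=\phi(\bv_i)$ and average
$|\phi_1-\phi_2|^2\le2|\phi_1-\phi_3|^2+2|\phi_3-\phi_2|^2$ over this
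event. For $\av\phi=0$ this gives
$\frac27\|\phi\|^2\le4\av{1_{x\ge1}|\phi_1-\phi_2|^2}$, and so
\begin{equation}\label{gap}
(\phi^*,A\phi)\ge{\rm const}\cdot\eta\,\|\phi\|^2 .
\end{equation}

By Eq.~\eqref{high} and the optical theorem,
$|h_L''|\le{\rm const}\,(1+k\ell)$, while $h_L'\ge{\rm const}\cdot k$ for
odd $L$ and $k\ge k_0$. Together with Eq.~\eqref{gap}, this shows that at
each fixed temperature the form of $B$ is bounded by a multiple of the form
of $A$. The Lax--Milgram theorem then defines $C^{-1}$, and
\begin{equation}\label{inv}
\|C^{-1}\|\le{\rm const}/\eta .
\end{equation}

For fixed $a_0\neq0$ we have $Q^2_{[\sigma]}\to8\pi a_0^2/3$ as $k\to0$,
so $\eta\ge{\rm const}\cdot\kappa$. In the limit of Sec.~\ref{sec:zero}
the $p$-wave alone gives $Q^2_{[\sigma]}\ge{\rm const}\cdot k^4$ at small
$k$, so $\eta\ge{\rm const}\cdot\kappa^5$.

\subsection{Remainders}

Define $\|\phi\|_j=\|(1+v^2)^{j/2}\phi\|$. Suppose that an operator $X$ of
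the form \eqref{C} has multipliers bounded by $\delta(1+x)^p$, uniformly in
$L$. The $\Pi_L$ are orthogonal projections that commute with functions of
$x$ and of $v_1^2+v_2^2$. Jensen's inequality therefore gives
\begin{equation}\label{wt}
\|X\phi\|_j\le{\rm const}\cdot\delta\,\|\phi\|_{j+p}.
\end{equation}
By Eq.~\eqref{high}, each remainder $\cO(k^q)$ in Eqs.~\eqref{hexp} and
\eqref{hL} is bounded by ${\rm const}\cdot\kappa^q(1+x)^{q+2}$ for all
$x$. The operator estimates in the main text hold in the sense of
Eq.~\eqref{wt}. They can be multiplied when applied to $v_z$, for which
every $\|v_z\|_j$ is finite.

Let $C=C_0+X$ with $C_0$ symmetric, and put $R=C_0^{-1}$. Iterating the
resolvent identity on both sides gives
\begin{equation}\label{neu}
(v_z,C^{-1}v_z)=\sum_{j=0}^{2N-1}\big(v_z,R(-XR)^jv_z\big)
+(\psi_N,C^{-1}\psi_N),\qquad\psi_N=(XR)^Nv_z .
\end{equation}

\subsection{Proof of Eq.~\eqref{Gam}}

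Take $C_0=-isa_0$, so that $R=i/(sa_0)$ and
$X=A+is(B+a_0)=\cO(\kappa)$. For $N=3$ the last term of Eq.~\eqref{neu} is
$\cO(\kappa^6/\kappa)$, by Eq.~\eqref{inv}. Put $r=r_A+isr_B$ and invert
the series. The result is
\begin{equation*}
\Gamma=(v_z,Cv_z)-R\,(r,r)+R^2(r,Xr)+R^3Y+\cO(\kappa^5),
\end{equation*}
where $Y$ is a real polynomial in the moments $(v_z,X^jv_z)$,
homogeneous of degree four in $X$.

The $\cO(\kappa)$ part of $X$ is real. Hence $R^3Y$ is imaginary and
$\cO(\kappa^4)$, up to $\cO(\kappa^5)$. Since $r_A=\cO(\kappa)$, and both
$r_B$ and $B+a_0$ are $\cO(\kappa^2)$,
\begin{align*}
-R\,(r,r)&=\frac{2(r_A,r_B)}{a_0}-\frac{i(r_A,r_A)}{sa_0}
+\frac{is(r_B,r_B)}{a_0},\\
(r,Xr)&=(r_A,Ar_A)+i\,\cO(\kappa^4)+\cO(\kappa^5),
\end{align*}
where the term $\cO(\kappa^4)$ is real. Separating real and imaginary
parts proves Eq.~\eqref{Gam}.

\subsection{Proof of Eq.~\eqref{Qdef}}

Take $C_0=isB_0$. For $y<0$ the bracket in Eq.~\eqref{B0} is
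multiplication by a function bounded below by $|y|$, plus a positive
operator of rank one. Hence $R=\cO(\kappa^{-2})$ in every norm
$\|\cdot\|_j$. Since $X=A+is(B-B_0)=\cO(\kappa^3)$, each factor $XR$ is
$\cO(\kappa)$. For $N=4$ the last term of Eq.~\eqref{neu} is
$\cO(\kappa^8/\kappa^5)$.

The imaginary part of the sum is $-(v_z,\phi_0)/s$, with relative error
$\cO(\kappa)$. Terms that contain no $A$ are purely imaginary. The real
part is therefore $(\phi_0,A\phi_0)/s^2+\cO(\kappa^2)$. Its first term is
of exact order $\kappa$, by Eqs.~\eqref{gap} and \eqref{wt}. This proves
Eq.~\eqref{Qdef}.

\section{The Resonant Case}\label{app:res}

For $y>0$ we construct an approximate solution of $C\phi=v_z$ and estimate
its error with Eq.~\eqref{inv}. Set $\ell=1$, and let $\mathcal B$ be the
ball $v\le\ln(1/\kappa)$. The sign $\lesssim$ denotes an inequality up to
constants and powers of $\ln(1/\kappa)$.

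By Eq.~\eqref{h}, $C=\hat\nu-isK_B-K_A$. Here $\hat\nu=\nu+is\omega$ is a
multiplication operator, and
\begin{gather*}
\omega=\av{\rRe f(k,\pi)}_2,\qquad
\nu=\frac1{4\pi}\Big\langle k\int(|f|^2+2|f_{\rm T}|^2)\,d\Omega\Big\rangle_2,\\
K_B\phi=\av{\rRe f(k,\pi)\,\phi(\bv_2)}_2 .
\end{gather*}
The operator $K_A$ collects the remaining terms, all of which are quadratic
in $f$.

\subsection{The Multiplication Operator}

Both $\omega$ and $\nu$ are convolutions with a Maxwellian, so
Eq.~\eqref{fz} controls their derivatives as well as their values. In
$\mathcal B$ the functions $\omega+V\kappa^2(\frac12v^2-y)$ and $\nu$ are
$\lesssim\kappa^3$ and $\lesssim\kappa^5$ respectively, and so are their
derivatives. Moreover $\nu\ge{\rm const}\cdot\eta\ge{\rm const}\cdot\kappa^5$.

It follows that $\omega$ has a single, simple zero $v_\kappa\to\sqrt{2y}$
in $\mathcal B$, and that
$|\hat\nu|\ge{\rm const}\cdot\kappa^2(\kappa^3+|v-v_\kappa|)$. Therefore
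\begin{equation}\label{Lp}
\int_{\mathcal B}\frac{d^3v}{|\hat\nu|}\lesssim\kappa^{-2},\qquad
\Big(\int_{\mathcal B}\frac{d^3v}{|\hat\nu|^{5/3}}\Big)^{3/5}
\lesssim\kappa^{-16/5}.
\end{equation}
Take $\omega/\kappa^2$ as the integration variable near the zero. The
Sokhotski--Plemelj formula then gives
\begin{equation*}
w_\kappa\equiv-isV\kappa^2\,(v_z,1_{\mathcal B}v_z/\hat\nu)\to\widetilde W,
\end{equation*}
where $\widetilde W=W$ for $sV<0$ and $\widetilde W=W^*$ for $sV>0$. Since
$\rIm W>0$, we have $1+\widetilde W\neq0$.

\subsection{The Approximate Solution}

Let $\phi=\psi/\hat\nu$ in $\mathcal B$ and $\phi=0$ outside. Choose $\psi$
so that $\psi-isK_B\phi=v_z$ in $\mathcal B$. By Eq.~\eqref{fz},
$K_B\phi=V\kappa^2v_z(v_z,\phi)+K_1\phi$, where
$|K_1\phi|\lesssim\kappa^3\int|\phi|\,d^3v$ in $\mathcal B$. The equation
for $\psi$ becomes
\begin{equation*}
(1+U)\psi-isK_1(\psi/\hat\nu)=v_z,\qquad
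U\psi=-isV\kappa^2v_z\,(v_z,1_{\mathcal B}\psi/\hat\nu).
\end{equation*}
The operator $U$ has rank one, and $Uv_z=w_\kappa v_z$. Thus
$(1+U)^{-1}=1-U/(1+w_\kappa)$.

In the supremum norm on $\mathcal B$, Eq.~\eqref{Lp} shows that this
inverse is $\lesssim1$ and that $K_1\hat\nu^{-1}$ is $\lesssim\kappa$. A
Neumann series therefore gives a solution with
$|\psi-v_z/(1+w_\kappa)|\lesssim\kappa$. Using Eq.~\eqref{Lp} again,
\begin{equation}\label{lead}
(v_z,\phi)=\frac{i}{sV\kappa^2}
\Big[\frac{\widetilde W}{1+\widetilde W}+o(1)\Big].
\end{equation}

\subsection{The Error}

Put $r=v_z-C\phi$. The symmetry of $C$ gives the identity
\begin{equation}\label{apost}
(v_z,C^{-1}v_z)=(v_z,\phi)+(\phi,r)+(r,C^{-1}r).
\end{equation}
Outside $\mathcal B$ the residual $r$ is bounded by a polynomial in $v$ and
$1/\kappa$. Its norm there is smaller than any power of $\kappa$, because
of the Maxwellian weight. Inside $\mathcal B$ we have $r=K_A\phi$.

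By Eq.~\eqref{fz}, $k|f|^2\le{\rm const}\cdot\kappa^5x(1+x)^6$. Hence
$|K_A\phi|$ is bounded by a constant times
\begin{equation*}
\kappa^5\Big\langle x(1+x)^6\Big[|\phi(\bv_2)|
+\int|\phi(\bv_1')|\,d\Omega\Big]\Big\rangle_2 .
\end{equation*}
As for hard spheres, write $\bv_1'=\bv_1+t\mathbf n$ with
$t=(\bv_2-\bv_1)\cdot\mathbf n$. Then $x\,d\Omega$ is proportional to
$|t|\,d\mathbf n$, and $d^3v_1'=t^2dt\,d\mathbf n$. Integrating over the
components of $\bv_2$ perpendicular to $\mathbf n$ gives
\begin{equation*}
|K_A\phi(\bv)|\le{\rm const}\cdot\kappa^5(1+v)^7
\int_{\mathcal B}\Big(1+\frac1{|\bv-\bv'|}\Big)|\phi(\bv')|\,d^3v' .
\end{equation*}
H\"older's inequality with exponents $5/2$ and $5/3$, together with
Eq.~\eqref{Lp}, yields $|r|\lesssim\kappa^{9/5}$ in $\mathcal B$.
Consequently
\begin{equation*}
|(\phi,r)|\lesssim\kappa^{-1/5},\qquad
|(r,C^{-1}r)|\lesssim\kappa^{18/5-5}=\kappa^{-7/5}.
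\end{equation*}
Both are $o(\kappa^{-2})$. Equations \eqref{D}, \eqref{lead} and
\eqref{apost} now give Eq.~\eqref{Qres}.

The closed form in Eq.~\eqref{W} follows by dividing $t^2$ by $t-y$ in
$W=\frac{4}{3\sqrt\pi}\int_0^\infty t^{3/2}e^{-t}(t-y-i0)^{-1}dt$. The
remaining principal value is
${\rm P}\!\int_0^\infty t^{-1/2}e^{-t}(t-y)^{-1}dt
=-2\sqrt{\pi/y}\,\mathcal F(\sqrt y)$.

\section{Evaluation of the Gaussian Averages}\label{app:gauss}

\subsection{The Overlaps $\Delta_p$}

The Sonine functions $e_j(\bv)=L_j^{3/2}(v^2/2)\,v_z$ are orthogonal, with
$(e_j,e_j)=(\frac52)_j/j!$. The Laguerre expansion of a power is
\begin{equation*}
x^px_z=M_p\sum_j\frac{(-p/2)_j}{(5/2)_j}\,e_j(\mathbf x).
\end{equation*}
Each $e_j$ is a combination of Hermite polynomials of degree $2j+1$, and
the correlation between $\mathbf x$ and $\bv_1$ is $2^{-1/2}$. Mehler's
formula therefore gives $\av{e_j(\mathbf x)}_2=2^{-j-1/2}e_j(\bv_1)$.
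Hence
\begin{equation*}
w_p=\sum_{j\ge0}\frac{(-p/2)_j}{2^j(5/2)_j}\,e_j,\qquad
\chi=\sum_{j\ge1}\chi_je_j,\qquad
\chi_j=-\frac{3\cdot2^{-j}}{(2j-1)(2j+1)(2j+3)} .
\end{equation*}
Since $2^j\chi_j=-\frac38\int_0^1t^{2j-2}(1-t^2)^2dt$,
\begin{equation*}
\Delta_p=\sum_{j\ge1}\frac{(-1/2)_j(-p/2)_j}{4^j(5/2)_j\,j!}
=\frac38\int_0^1\frac{(1-t^2)^2}{t^2}
\Big[1-\Big(1-\frac{t^2}4\Big)^{p/2}\Big]dt .
\end{equation*}
The substitution $t=2\sin\vartheta$ gives Eq.~\eqref{Delta}. Numerically,
$\Delta_1=0.025233$ and $\Delta_3=0.074321$.

\subsection{The Constants $\Theta_\varepsilon$}

We use the generating-function method of Ref.~\cite{CC}. Put
\begin{gather*}
\Phi_\xi=\sum_j\xi^je_j=(1-\xi)^{-5/2}\,v_z\,e^{-\xi v^2/[2(1-\xi)]},\\
\varrho=1-\frac{\xi+\zeta}2,\qquad d=1-\xi\zeta,\qquad
\tau=\frac{(1-\xi)(1-\zeta)}d=\frac{2\varrho}d-1 .
\end{gather*}
Three averages are needed.

The Maxwellian times $\Phi_\xi\Phi_\zeta$ equals $d^{-5/2}v_z^2/\tau$ times
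a Maxwellian of variance $\tau$. Splitting $\bv_1$ into a multiple of
$\bv_1-\bv_2$ and an independent remainder gives
\begin{equation*}
T_1\equiv\av{x\,\Phi_\xi(\bv_1)\Phi_\zeta(\bv_1)}
=\frac{M_1(\tau+3/4)}{d^{5/2}\sqrt{2(1+\tau)}}
=M_1\Big(\frac{\varrho^{1/2}}{d^3}-\frac{\varrho^{-1/2}}{8d^2}\Big).
\end{equation*}

The Maxwellian times $\Phi_\xi$ is $-\partial/\partial v_z$ of a Maxwellian
of variance $1-\xi$. Two integrations by parts, with
$\nabla^2|\bv|=2/|\bv|$, give
\begin{equation*}
T_2\equiv\av{x\,\Phi_\xi(\bv_1)\Phi_\zeta(\bv_2)}
=-\tfrac18M_1\varrho^{-1/2}.
\end{equation*}

Isotropic scattering at rate $x$ is equivalent to exchanging the components
$t_1,t_2$ of the two velocities along a random axis, at rate
$\sqrt2|t_1-t_2|$. Integrating over the other components gives
\begin{equation*}
T_3\equiv\av{x\,(\Pi_0\Phi_\xi)(\Pi_0\Phi_\zeta)}
=\frac{\sqrt2\,\tau\,\overline{|t_1-t_2|(t_1t_2+2\tau)}}
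{3(1-\xi)^2(1-\zeta)^2}
=M_1\Big(\frac{\varrho^{1/2}}{2d^2}-\frac{\varrho^{-1/2}}{8d}\Big).
\end{equation*}
The bar averages over independent Gaussians of variances $1-\xi$ and
$1-\zeta$. We used $\overline{|t_1-t_2|}=2(\varrho/\pi)^{1/2}$ and
$\overline{|t_1-t_2|t_1t_2}=-(1-\xi)(1-\zeta)(\pi\varrho)^{-1/2}$.

The odd harmonics contribute $(T_1-T_2)/M_1$ to
$(\Phi_\xi,\hat A\Phi_\zeta)$. The even harmonics with $L\ge2$ contribute
$(1+\varepsilon)(T_1+T_2-2T_3)/M_1$. Thus
$(e_i,\hat Ae_j)=A^o_{ij}+(1+\varepsilon)A^e_{ij}$, where
\begin{align*}
\sum_{ij}A^o_{ij}\xi^i\zeta^j&=\frac{\varrho^{1/2}}{d^3}
-\frac{\varrho^{-1/2}}8\Big(\frac1{d^2}-1\Big), &
\sum_{ij}A^e_{ij}\xi^i\zeta^j&=\frac{\xi\zeta\,\varrho^{1/2}}{d^3}
-\frac{\xi^2\zeta^2\varrho^{-1/2}}{8d^2}.
\end{align*}
For $1\le i,j\le3$ these matrices are
\begin{equation*}
A^o=\begin{pmatrix}
\frac{43}{16}&-\frac{107}{128}&-\frac{65}{512}\\[2pt]
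-\frac{107}{128}&\frac{5505}{1024}&-\frac{6971}{4096}\\[2pt]
-\frac{65}{512}&-\frac{6971}{4096}&\frac{147107}{16384}
\end{pmatrix},\qquad
A^e=\begin{pmatrix}
1&-\frac14&-\frac1{32}\\[2pt]
-\frac14&\frac{45}{16}&-\frac{103}{128}\\[2pt]
-\frac1{32}&-\frac{103}{128}&\frac{5657}{1024}
\end{pmatrix}.
\end{equation*}
As a check, $A^e$ is the hard-sphere matrix for heat conduction, and
$A^o+A^e$ reproduces the hard-sphere factor $59/58$ for self-diffusion
\cite{CC}.

Finally,
\begin{equation}
\Theta_\varepsilon=\sum_{i,j\ge1}\chi_i\chi_j
\big[A^o_{ij}+(1+\varepsilon)A^e_{ij}\big].
\end{equation}
The series converges geometrically, because the matrix elements grow only
polynomially. With
$\chi_{1,2,3}=-\frac1{10},-\frac1{140},-\frac1{840}$, the displayed entries
give $0.02591+0.00977(1+\varepsilon)$. The terms with $\max(i,j)=4$ change
each of these two numbers by less than $10^{-5}$. Adding $\Delta_1$ gives
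the values of $K_\varepsilon$ quoted after Eq.~\eqref{main}.

\end{document}
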